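# Short proofs of Essert's theorems on Wagoner complexes, homological stability and panel-regular lattices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Essert's thesis [E] has three independent main theorems, stated in its §§1.1–1.3. We give a short proof of each in Sections 2, 3 and 4, which can be read separately. We do not revisit the supplementary results, such as the homology of the lattices.

**A. Wagoner complexes.** Wagoner [Wa] computed π₀ and π₁ of his complex for GL_n. Essert [E, E1] did so for 2-spherical root data satisfying a condition (Co*) that excludes four small rank 2 groups. His is the only proof I know. It uses two presentation theorems of Caprace [Ca] and an analysis of root intervals to find a presentation of every stabiliser.

*What is new.* No presentation of the stabilisers is needed. It suffices that the Steinberg group maps injectively on one subgroup for each chamber, and injectivity passes to subgroups. This injectivity is a form of a theorem of Tits [T2], and we prove it in full by his covering method (compare [AB, §8.7]). The result is also stronger: **2-sphericity and (Co\*) are both dropped.**

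**B. Homological stability.** Following Charney [Ch] and Vogtmann [V], Essert constructs a relative spectral sequence. He quotes von Heydebreck's theorem [vH] that the opposition complex is spherical. Together with stability for GL_n, this gives stability for SL_n and for unitary groups. Over fields, longer arguments now give better ranges [Sch, SW].

*What is new.* We keep this strategy and the GL_n input, but we prove the required connectivity in a page, using one explicit height function with finitely many values. The use of convex pieces of apartments goes back to [vH]; see also [Sw]. The spectral sequence then comes from comparing the complex with the star of a vertex. We also correct the statement: [E] allows an arbitrary ordering of the types, which is false in general (§3.4).

**C. Lattices.** Essert [E, E2] constructs lattices using complexes of groups, the Bridson–Haefliger developability theorem, the Cartan–Hadamard theorem, and the Charney–Lytchak recognition theorem [CL]. Tits's local characterisation of buildings can replace the last of these (see [Wi]). Norledge [N] treats the cyclic Ã₂ examples through a general covering theory for groupoids. De Winter and Thas [DT] allow more general quadrangles.

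*What is new.* One induction on Coxeter length proves at once that the local groups embed and that the result is a building. It covers all three families and uses no developability or recognition theorem. The groupoid language is as in [N]. Growing a building outwards from a chamber is an idea of Ronan [R1].

### Conventions

Buildings need not be thick, and actions preserve types. We use the elementary theory of galleries, residues and retractions [AB, Chs. 3–5], and two textbook facts.

**(F1)** A morphism from a connected chamber system to a building is an isomorphism if it is bijective on all residues of spherical type and rank at most 2 [R2, Theorem 4.3].

**(F2)** Let Γ act on a simplicial complex Y, with a connected subcomplex Y₀ as strict fundamental domain. Let Γ₀ be generated by the stabilisers of the nonempty simplices of Y₀, and let Γ̃ be their colimit. Then π₀(Y) = Γ/Γ₀. If Y₀ is simply connected, then π₁(Y) = ker(Γ̃ → Γ₀) [BH, II.12.20].

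## 2. Wagoner complexes

Let (G, (U_α), H) be a twin root datum of rank at least 2, with Weyl group W and Coxeter complex Σ. We view roots as sets of chambers of Σ. Put G† = ⟨U_α⟩.

A pair {α, β} is *prenilpotent* if α∩β and (−α)∩(−β) are nonempty. Then [α,β] is the set of roots γ with α∩β ⊂ γ and (−α)∩(−β) ⊂ −γ. For α ≠ β, the axioms give

[U_α, U_β] ≤ ⟨U_γ : γ ∈ [α,β] ∖ {α,β}⟩.

The *Steinberg group* Ĝ is the colimit of the groups U_α and U_{[α,β]} = ⟨U_γ : γ ∈ [α,β]⟩. The natural map π: Ĝ → G† sends the image Û_α of U_α isomorphically onto U_α. The commutator relations hold in Ĝ.

The group G acts on two buildings X₊ and X₋, each containing Σ as an apartment. The nontrivial group U_α fixes α in X₊ and fixes −α in X₋. Both buildings have the Moufang property [Ré, 2.6.4; AB, Proposition 8.56]:

**(M)** Let d, d′ be adjacent chambers of Σ, with only d in the half fixed by U_α. Then U_α acts simply transitively on the chambers other than d through their common panel.

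Let R(σ) be the set of chambers of Σ containing the simplex σ. Let Σᶜ be the poset of nonempty σ with R(σ) finite, and put U_σ = ⟨U_α : R(σ) ⊂ α⟩. The *Wagoner complex* 𝒲(G) is the complex of chains of cosets gU_σ, with g ∈ G and σ ∈ Σᶜ, under inclusion.

**Theorem A.** *We have π₀𝒲(G) = G/G†. If W is infinite or has rank at least 3, then π₁𝒲(G) ≅ ker(Ĝ → G†).*

**Lemma 1.** *For each chamber c of Σ, the map π is injective on V = ⟨Û_α : c ∈ α⟩.*

*Proof.* Let V act on X₋ through π. For a chamber d of Σ, put

Φ(d) = {α : c ∈ α, d ∉ α},  V_d = ⟨Û_α : α ∈ Φ(d)⟩.

Then V_d fixes d, the groups V_d generate V, and V_c = 1.

Let d′ and d be adjacent, with d farther from c, so that Φ(d) = Φ(d′) ⊔ {α}. For β ∈ Φ(d′), the pair {α,β} is prenilpotent and [α,β] ⊂ Φ(d). Hence Û_α normalises V_{d′}, and V_d = Û_α V_{d′}. By (M):

(1) V_d is transitive on the chambers other than d through the common panel, and the stabiliser of d′ in V_d is V_{d′}.

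An automorphism fixing the ends of a minimal gallery fixes the whole gallery. Applying (1) repeatedly gives:

(2) If d lies on a minimal gallery from c to e, then the stabiliser of d in V_e is V_d.

Define a chamber system C = ⊔_d V/V_d, writing [v,d] for the coset vV_d in the summand d. Its s-equivalence is generated by [v,d] ∼ [v,d′] for s-adjacent d, d′. The component of [1,c] contains every [1,d]. It is therefore preserved by every V_d, and so by V. Thus C is connected.

We claim that the equivariant morphism κ: C → X₋, [v,d] ↦ vd, is bijective on residues of spherical type. Let R be a finite residue of Σ, and let e be its chamber farthest from c. Every d ∈ R lies on a minimal gallery from c to e, so V_d ≤ V_e. Hence

{[v,d] : v ∈ V_e, d ∈ R}

is a residue of C. Every residue of spherical type is a translate of one of these.

Suppose vd = v′d′, with v, v′ ∈ V_e and d, d′ ∈ R. Then d and d′ have the same Weyl distance from e, so d = d′. By (2), [v,d] = [v′,d]. So κ is injective on this residue. By (1) it is surjective on panels, and hence on all residues.

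By (F1), κ is bijective. If v ∈ V and π(v) = 1, then κ[v,c] = κ[1,c], so v ∈ V_c = 1. ∎

*Proof of Theorem A.* Clearly σ ⊂ τ implies U_σ ≤ U_τ. Conversely, suppose U_σ ≤ U_τ and R(σ) ⊂ α. Then U_α fixes the chambers of R(τ) in X₊. By (M) it fixes no gallery crossing the wall of α, so R(τ) ⊂ α. Since R(σ) is an intersection of roots, R(τ) ⊂ R(σ), that is, σ ⊂ τ.

It follows that the chains U_{σ₀} ⊂ ⋯ ⊂ U_{σ_k} form a strict fundamental domain isomorphic to |Σᶜ|. Such a chain has stabiliser U_{σ₀}. For finite W, the space |Σᶜ| is a sphere of dimension rank − 1. For infinite W, it is the contractible Davis complex. By (F2), it remains to identify G̃ = colim U_σ with Ĝ.

For a chamber c ∈ α, consider the map U_α ≤ U_c → G̃. It does not depend on c, because α is gallery-connected and adjacent chambers of α share a panel σ with U_α ≤ U_σ. Also U_{[α,β]} ≤ U_c for c ∈ α∩β. This defines Ĝ → G̃.

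By Lemma 1, applied to any c ∈ R(σ), the map π sends ⟨Û_α : R(σ) ⊂ α⟩ isomorphically onto U_σ. The inverses are compatible and define G̃ → Ĝ. Both maps are the identity on root groups, so they are mutually inverse. ∎

Consequently, under the same rank assumption, π₁𝒲(G) ≅ H₂(G†; ℤ) whenever Ĝ is the universal central extension of G†. As in [E], Caprace's criterion [Ca, Theorem 3.11] guarantees this for 2-spherical diagrams without isolated nodes, under two conditions:

- For simple α, [H_α, U_α] = U_α, where H_α is the common normaliser of U_α and U_{−α} in ⟨U_{±α}⟩.
- For simple α, β with noncommuting reflections, the Steinberg group of ⟨U_{±α}, U_{±β}⟩ is its universal central extension.

## 3. Homological stability

Let X be a spherical building with types 1, …, n+1, where n ≥ 1. Its *opposition complex* O = O(X) consists of the pairs (σ,τ) of opposite simplices, and such a pair has the type of σ. For a complex Y with types, Y_p denotes the subcomplex on the types ≤ p.

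Let G act strongly transitively on X. Fix a chamber of O with vertices v_p = (v_p⁺, v_p⁻) of type p, and let L_p be the stabiliser of v_p. Let G′ ≤ L_{n+1} act strongly transitively on lk(v_{n+1}⁺). Put

L′_p = L_p ∩ G′,  M_p = H̃_{p−2}(lk_O(v_p)_{p−1}),  (L₀, L′₀, M₀) = (G, G′, ℤ).

Thus M₁ = ℤ, L′_{n+1} = G′, and each M_p is free abelian. We assume:

**(S)** For p ≤ n, every path in the Coxeter diagram from a node < p to the node n+1 passes through p.

This holds for the linear orderings used in all the applications in [E]. The proof there uses it tacitly, when it identifies the coefficient modules for G and G′.

**Theorem B.**

1. *For every G-module N, there is a first-quadrant spectral sequence converging to zero, with E¹_{p,q} = H_q(L_p, L′_p; M_p ⊗ N) for 0 ≤ p ≤ n+1.*
2. *Let U_n = U(ℋ_n ⊥ E) be the group of a nondegenerate trace-valued hermitian form over a division ring D, with ℋ_n hyperbolic of rank n and E anisotropic. Then H_k(U_{n+1}, U_n) = 0 for n ≥ 2k, and for n ≥ k if D has infinite centre. The same ranges hold for SO_{n,n} over a field.*
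3. *Over an infinite field, H_k(SL_{n+1}, SL_n) = 0 for n ≥ 2k−1.*

For parts 2 and 3 we use, as [E] does, the following known result. The group H_q(GL_{m+1}(D), GL_m(D)) vanishes for 2q ≤ m [vdK], and for q ≤ m if D has infinite centre [Sah, Appendix B].

We also use two standard consequences of the projection isomorphism between the links of opposite simplices σ, τ [T1, 3.28–3.29; vH, Proposition 2.1]:

- Each apartment of lk σ extends to a unique apartment of X containing σ and τ.
- There is a natural isomorphism lk_O(σ,τ) ≅ O(lk σ).

### 3.1 Connectivity

**Lemma 2.** *For any spherical building X of dimension m, we have H̃_i(O(X)) = 0 for i < m.*

*Proof.* Assume m ≥ 1. Give X its angular metric, in which apartments are convex unit spheres. The points of O are the pairs (x,y) with d(x,y) = π. Write −_A x for the antipode of x in an apartment A, and |A∩B| for the number of common chambers of two apartments. The interior of A∩B is the same in A as in B, since both have equally many chambers at each common point.

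For x ∈ B and d(x,y) = π, let B[x,y] be the unique apartment containing y and a neighbourhood of x in B.

(3) If z ∈ B and d(x,z) + d(z,y) = π, then z ∈ B[x,y].

Indeed, for z ≠ x, y, choose z′ ≠ x on the segment [x,z], close to x. Then z′ ∈ B[x,y], and z lies on the segment [z′,y], which has length less than π.

If an apartment A contains x and y, then (3) gives A∩B ⊂ B[x,y]. Hence:

(4) If x is interior to A∩B, then B[x,y] = A. Otherwise |B ∩ B[x,y]| > |B∩A|.

Fix an apartment Σ and a chamber c in it. Let ρ be the retraction onto Σ centred at c, and put x\* = −_Σ ρ(x). The map ρ does not increase distances, and it preserves distances from points of c. So d(x\*,x) = π, and d(x\*,z) + d(z,x) = π for z ∈ c.

Give the point (x,y) ∈ O the *label* (B,A), where

B = Σ[x\*,x],  A = B[x,y].

By (3), c ⊂ B. The *height* of the label, and of the point, is the pair (|Σ∩B|, |B∩A|), ordered lexicographically. There are only finitely many heights.

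For a label (B,A), consider the subcomplex

P = {x ∈ A∩B : −_B x ∈ Σ}

of B, embedded in O by x ↦ (x, −_A x). For x ∈ P we have x\* = −_B x, because ρ maps B isometrically onto Σ and fixes Σ. Apply (4) first to (x\*,x) and then to (x, −_A x). This shows that interior points of P have label (B,A), and that boundary points of P have strictly greater height. Conversely, a point with label (B,A) is interior to P by the definition of its label.

Both A∩B and Σ∩B are intersections of roots of B. So the interior of P is a nonempty intersection of finitely many open hemispheres. It is therefore an open m-cell, unless A = B = Σ.

Now filter O by decreasing height. The first stage is an m-sphere, and each successive quotient is a wedge of the m-spheres P/∂P. The lemma follows. ∎

More generally,

(5) H̃_i(O_p) = 0 for i < p−1.

To see this, induct on the rank, and then downwards on p, starting from Lemma 2. The complex O_p arises from O_{p−1} by coning off the complexes lk(v)_{p−1}, for v of type p. By induction on the rank, H_i(O_p, O_{p−1}) = 0 for i < p−1. The long exact sequence then passes (5) from p to p−1.

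### 3.2 The spectral sequence

Let Y be a subcomplex of O. For 1 ≤ p ≤ n+1, let C_p(Y) be the group of (p−1)-chains of Y_p whose boundary lies in Y_{p−1}. Let C₀(Y) = ℤ, and let C_{n+2}(Y) be the group of n-cycles of Y. The augmented boundary maps, with the inclusion at the top, make C(Y) a complex of free abelian groups.

Directly from the definition, C(Y) is exact if H̃_{p−2}(Y_p) = 0 for 1 ≤ p ≤ n+1. Grouping simplices by their vertex of type p gives

C_p(Y) = ⊕_{type v = p} H̃_{p−2}(lk_Y(v)_{p−1}).

Let O′ be the closed star of v_{n+1}. By (5), C(O) is exact. So is C(O′), since O′ is a cone and O′_p = lk(v_{n+1})_p for p ≤ n.

By (S), for p ≤ n the link of v_p is a join, with the types < p in one factor and the type n+1 in the other. Hence lk_{O′}(v_p)_{p−1} = lk_O(v_p)_{p−1}. This also holds for p = n+1. By strong transitivity, for 0 ≤ p ≤ n+1,

C_p(O) = ℤG ⊗_{L_p} M_p,  C_p(O′) = ℤG′ ⊗_{L′_p} M_p.

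Let F be a free resolution of ℤ over ℤG, and put

K_p = Cone( F ⊗_{G′} (C_p(O′) ⊗ N) → F ⊗_G (C_p(O) ⊗ N) ).

Then 0 → K_{n+2} → ⋯ → K₀ → 0 is an exact sequence of chain complexes. So the spectral sequence E¹_{p,q} = H_q(K_p) converges to zero. For p ≤ n+1, the complex K_p is the cone of F ⊗_{L′_p} (M_p⊗N) → F ⊗_{L_p} (M_p⊗N), which computes relative homology. This proves part 1. ∎

### 3.3 The stability ranges

Let L′ ≤ L and Λ = ker(ℤ[L/L′] → ℤ). The map F ⊗_{L′} M → F ⊗_L M is onto, with kernel F ⊗_L (Λ⊗M). This gives Takasu's formula H_q(L,L′;M) = H_{q−1}(L; Λ⊗M). In particular, relative H₀ vanishes. We also get:

(6) Suppose K ⊴ L acts trivially on the ℤ-free module M, and L = KL′. If H_q(K, K∩L′) = 0 for q ≤ t, then H_q(L,L′;M) = 0 for q ≤ t.

Indeed, L/L′ = K/(K∩L′), so H_j(K; Λ⊗M) = 0 for j < t. Now apply the ordinary Hochschild–Serre spectral sequence.

By part 1, to prove H_k(G,G′;N) = 0 for some k ≤ n, it suffices to show that E¹_{p,k+1−p} = 0 for 1 ≤ p ≤ k.

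*Part 2.* Take (G,G′) = (U_{n+1}, U_n) and N = ℤ. Let X be the building of totally isotropic subspaces, where type p means dimension n+2−p. Then

L_p = GL_{n+2−p} × U_{p−1},  L′_p = GL_{n+1−p} × U_{p−1}.

The factor K = GL_{n+2−p} acts trivially on lk(v_p)_{p−1}. By (6), E¹_{p,q} = 0 for 2q ≤ n+1−p, and for q ≤ n+1−p if the centre is infinite. For q = k+1−p, these inequalities follow from n ≥ 2k and n ≥ k respectively.

For SO, use the full orthogonal groups with N = ℤ[G/SO_{n+1,n+1}]. The group K acts trivially on N, so the same argument applies. Since G′ maps onto G/SO_{n+1,n+1}, Shapiro's lemma gives H_k(G,G′;N) = H_k(SO_{n+1,n+1}, SO_{n,n}).

*Part 3.* Shifting the index, take (G,G′) = (SL_{n+2}, SL_{n+1}) with n ≥ 2k−2, where type p means dimension p. Induct on k. For k ≤ 1, the claim holds because G is perfect.

Let k ≥ 2, so that k ≤ n. Since (L₁, L′₁) ≅ (GL_{n+1}, GL_n), we have E¹_{1,k} = 0. For 2 ≤ p ≤ k, apply (6) to the lower block K = SL_{n+2−p}. It acts trivially on M_p, and K∩L′_p = SL_{n+1−p}. The induction hypothesis applies because n+1−p ≥ 2(k+1−p)−1. ∎

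### 3.4 Hypothesis (S) cannot be omitted

Let X be the Coxeter complex of G = Sym(5), with nodes numbered 2, 1, 3, 4 along the diagram, and let G′ = L₄. Rationally, H_q(L_p, L′_p; M_p) vanishes for q ≠ 1. For q = 1 it is the kernel of the map of coinvariants (M_p)_{L′_p} → (M_p)_{L_p}.

This kernel is zero for p = 1. It is zero for p = 3, since L₃ = L′₃ × Sym(2) and the second factor acts trivially on M₃. For p = 2, the pair is (Sym(4), Sym(3)) and M₂ ⊗ ℚ is the standard 3-dimensional representation, so the kernel is ℚ. Thus E¹_{2,1} would survive in any first-quadrant spectral sequence with these terms.

## 4. Panel-regular lattices

A *Singer group* of a finite generalised polygon is a group of automorphisms acting regularly on points. For a projective plane, it is also regular on lines [De, 4.2.7]. Put J = {0, …, r−1}.

**Theorem C.**

1. *For i = 1, 2, 3, let S_i be a Singer group of a projective plane of order r−1, with a chosen point p_i and line l_i. Let d_i: J → {s ∈ S_i : p_i lies on sl_i} be a bijection. Then*

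   Γ = ⟨S₁ ∗ S₂ ∗ S₃ | d₁(j)d₂(j)d₃(j) = d₁(0)d₂(0)d₃(0), j ∈ J⟩

   *is a uniform lattice on an Ã₂-building with these planes as links, and it is regular on the panels of each type. Conversely, every group acting regularly on the panels of one type of a thick locally finite Ã₂-building arises in this way, with d_i(0) = 1.*

2. *Let S be a Singer group of a generalised quadrangle. Suppose the lines l_j (j ∈ J) through a point p lie in distinct orbits, and let T_j be their stabilisers. Let S′, T′_j be a second such datum. Then*

   Γ₁ = ⟨S ∗ S′ | [T_j, T′_j] = 1, j ∈ J⟩

   *and, for any isomorphisms θ_j: T_j → T′_j,*

   Γ₂ = ⟨S ∗ S′ ∗ ⟨c⟩ | cʳ = 1, cʲxc⁻ʲ = θ_j(x), j ∈ J, x ∈ T_j⟩

   *are uniform lattices on C̃₂-buildings with these quadrangles as links. The group Γ₁ is regular on one type of panel, and Γ₂ on two.*

Essert's slanted symplectic quadrangles satisfy the hypothesis of part 2, with r = q+2.

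### 4.1 Gluing three polygons

Let (W,I) be an infinite Coxeter system of rank 3. A *descent* of w is an s ∈ I with ℓ(ws) < ℓ(w). The descents of w generate a finite group, so **w has at most two descents**. For K ⊂ I, call w *K-reduced* if it has no descent in K.

Arrows of groupoids are composed from left to right. For each K ⊂ I of size 1 or 2, let 𝒢_K be a groupoid with object set J, with inclusions 𝒢_s ⊂ 𝒢_K for s ∈ K. Let 𝒢 be their colimit.

**Lemma 3.** *Suppose that, for |K| = 2, the arrows of 𝒢_K leaving any given object are the chambers of a building of type W_K whose s-panels are the cosets g𝒢_s. Then each 𝒢_K embeds in 𝒢. Moreover, the arrows of 𝒢 leaving any given object form a building of type W whose s-panels are the cosets g𝒢_s.*

*Proof.* For g ∈ 𝒢_K, let δ(g) ∈ W_K be the Weyl distance from the identity arrow to g. On 𝒢_s this is 1 for identities and s otherwise. For s ∈ K, every arrow of 𝒢_K is uniquely a product gh with δ(g) s-reduced and h ∈ 𝒢_s, and then δ(gh) = δ(g)δ(h).

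Fix an object j. We construct disjoint sets C_w and a map ev from C = ⊔ C_w to the arrows of 𝒢 leaving j.

A *K-pair* is a pair (x,g), where x ∈ C_u with u K-reduced, and g ∈ 𝒢_K starts where ev(x) ends. Its *degree* is uδ(g). Along with C_w we construct, for every K, a bijection (x,g) ↦ x ∗_K g from the K-pairs of degree w onto C_w, such that:

- (a) x ∗_K 1 = x, and ev(x ∗_K g) = ev(x)g;
- (b) x ∗_K (gh) = (x ∗_K g) ∗_s h whenever s ∈ K, δ(g) is s-reduced and h ∈ 𝒢_s.

Start with C₁ = {x₀} and ev(x₀) = 1_j. Let w ≠ 1, and suppose all shorter elements have been treated.

If K contains a descent of w, then the set P_K of K-pairs of degree w is already defined. If |K| = 2 and s ∈ K is a descent of w, then by induction

(x, gh) ↦ (x ∗_K g, h)

is a bijection P_K → P_s. It preserves the arrow ev(x)gh. Write I = {s,t,t′}. When the descent set of w is {s} or {s,t}, these bijections form the respective diagrams

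P_{st} → P_s ← P_{st′},

P_{st′} → P_s ← P_{st} → P_t ← P_{tt′}.

**Neither diagram has a cycle.** So we may identify all the sets in it, call the result C_w, and define ev on it by (a). If K contains no descent of w, then the K-pairs of degree w are the pairs (x,1) with x ∈ C_w, and we put x ∗_K 1 = x. Property (b) holds by construction for h ≠ 1, and by (a) for h = 1. This completes the induction.

Let 𝒢_K act on C by (x ∗_K g)·k = x ∗_K (gk). This action is free. By (b), its restriction to 𝒢_s is the action of 𝒢_s. Hence 𝒢 acts on C. Since j was arbitrary, each 𝒢_K embeds in 𝒢.

By induction on length, every element of C has the form x₀·g, and ev(x₀·g) = g. So ev is a bijection.

For g leaving j, define δ(g) = w if x₀·g ∈ C_w, and do this for every j. Then δ(g) = 1 exactly for identities, and δ(g) = s exactly for the other arrows of 𝒢_s. By the bijection ∗_s, on each coset g𝒢_s the function δ takes an s-reduced value w exactly once, and the value ws at all other elements. These are the axioms of a W-metric building [AB, Definition 5.1] for the distance δ(g⁻¹h), read in the second variable. ∎

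Now suppose that all 𝒢_K are finite. The group Γ of loops of 𝒢 at 0 acts on the locally finite building of arrows leaving 0. It acts freely on chambers, and the orbit of an arrow is determined by its endpoint. So the action is cocompact with finite stabilisers, and Γ is a uniform lattice.

If 𝒢_s is the *pair groupoid*, with exactly one arrow from any object to any other, then each s-panel contains exactly one chamber of each orbit. In that case Γ is regular on s-panels.

### 4.2 Proof of Theorem C

For a group S, let Ŝ be the groupoid J × S × J, with (i,a,j)(j,b,k) = (i,ab,k). It is freely generated by the group S at the object 0 and the arrows t(j) = (0,1,j) for j ≠ 0. For a map d: J → S with d(0) = 1, put

Δ(d) = {(j, d(j)d(k)⁻¹, k) : j,k ∈ J}.

This is a pair groupoid, freely generated by the arrows d(j)⁻¹t(j) for j ≠ 0. We write Δ(1) when d is constant.

**Type Ã₂.** We may assume d_i(0) = 1. Indeed, put a_i = d_i(0). Replacing l_i by a_i l_i replaces d_i(j) by d_i(j)a_i⁻¹. Take the automorphism of S₁ ∗ S₂ ∗ S₃ that fixes S₁, conjugates S₂ by a₁, and conjugates S₃ by a₁a₂. It sends the new relators to the old ones, d₁(j)d₂(j)d₃(j)(a₁a₂a₃)⁻¹.

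For any k, the map (k,a,j) ↦ (ap_i, a d_i(j) l_i) identifies the arrows of Ŝ_i leaving k with the flags of the i-th plane. Points correspond to cosets of Δ(1), and lines to cosets of Δ(d_i).

Identify Δ(d_i) ⊂ Ŝ_i with Δ(1) ⊂ Ŝ_{i+1}, with indices mod 3, and apply Lemma 3. The identifications say t_i(j) = d_i(j)t_{i+1}(j). Eliminating t₂ and t₃ leaves exactly the relations d₁(j)d₂(j)d₃(j) = 1. So the loop group is Γ.

**Type C̃₂.** The map (k,a,j) ↦ (ap, al_j) identifies the arrows of Ŝ leaving k with the flags of the quadrangle. Points correspond to cosets of Δ(1). Since the l_j lie in distinct orbits, lines correspond to cosets of

𝒯 = {(j,x,j) : j ∈ J, x ∈ T_j}.

Note that (j,x,j) = t(j)⁻¹x t(j). Use primes for the second quadrangle.

For Γ₁, identify the two copies of Δ(1), so that t = t′. Join 𝒯 and 𝒯′ by the groupoid ⊔_j (T_j × T′_j), whose arrows at each object form a generalised digon. Lemma 3 applies, and the only new relations are [T_j, T′_j] = 1.

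For Γ₂, identify 𝒯 with 𝒯′ by the θ_j. Let Z = ⟨c | cʳ⟩ and d(j) = c⁻ʲ. Since d: J → Z is bijective, Ẑ with its subgroupoids Δ(1) and Δ(d) gives a generalised digon. Identify these two subgroupoids with the copies of Δ(1) in Ŝ and Ŝ′ respectively, so that t′(j) = cʲt(j). Lemma 3 applies. The remaining relations are t(j)⁻¹x t(j) = t′(j)⁻¹θ_j(x)t′(j), that is, cʲxc⁻ʲ = θ_j(x).

**The converse.** Let Γ be regular on one type of panel of X. For either vertex v of such a panel, Γ is transitive on the vertices of that type, and Γ_v is a Singer group of lk v. Since Γ_v is regular on both points and lines, Γ is regular on panels of all three types. So it acts freely on chambers, and each panel contains one chamber of each orbit. Index the orbits by J.

Let ℋ be the groupoid of Γ-orbits of ordered pairs of chambers. Let 𝒢_K ⊂ ℋ consist of the pairs lying in a common K-residue. Fix a chamber in the orbit 0. This identifies the arrows of ℋ leaving 0 with the chambers of X, and the loops at 0 with Γ.

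In the {i,i+1}-residue of this chamber, call the i-panels points and the (i+1)-panels lines. Write the chamber as (p_i, l_i), and let S_i be the stabiliser of the residue. The chamber through p_i in the orbit j is f_j = (p_i, d_i(j)l_i) for a unique d_i(j) ∈ S_i, and d_i(0) = 1.

The map (j,a,k) ↦ Γ·(f_j, af_k) identifies Ŝ_i, Δ(1) and Δ(d_i) with 𝒢_{i,i+1}, 𝒢_i and 𝒢_{i+1} respectively. So the 𝒢_K are the gluing data used above. The functor 𝒢 → ℋ maps the building of Lemma 3 to X, bijectively on residues of rank at most 2. By (F1) this map is an isomorphism, so the loop groups agree. ∎

## References

- [AB] P. Abramenko, K. Brown, *Buildings: Theory and Applications*, Springer, 2008.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [Ca] P.-E. Caprace, On 2-spherical Kac–Moody groups and their central extensions, *Forum Math.* 19 (2007).
- [Ch] R. Charney, Homology stability for GL_n of a Dedekind domain, *Invent. Math.* 56 (1980).
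- [CL] R. Charney, A. Lytchak, Metric characterizations of spherical and Euclidean buildings, *Geom. Topol.* 5 (2001).
- [De] P. Dembowski, *Finite Geometries*, Springer, 1968.
- [DT] S. De Winter, K. Thas, A criterion concerning Singer groups of generalized quadrangles, and construction of uniform lattices in C̃₂-buildings, arXiv:1407.0616.
- [E] J. Essert, *Buildings, Group Homology and Lattices*, arXiv:1008.4908.
- [E1] J. Essert, On Wagoner complexes, arXiv:0903.1989.
- [E2] J. Essert, A geometric construction of panel-regular lattices in buildings of types Ã₂ and C̃₂, arXiv:0908.2713.
- [vH] A. von Heydebreck, Homotopy properties of certain complexes associated to spherical buildings, *Israel J. Math.* 133 (2003).
- [vdK] W. van der Kallen, Homology stability for linear groups, *Invent. Math.* 60 (1980).
- [N] W. Norledge, Quotients of buildings by groups acting freely on chambers, arXiv:1711.09330; Singer cyclic lattices of type M, arXiv:1711.09332.
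- [Ré] B. Rémy, *Groupes de Kac–Moody déployés et presque déployés*, Astérisque 277, 2002.
- [R1] M. Ronan, A construction of buildings with no rank 3 residues of spherical type, in Lecture Notes in Math. 1181, 1986.
- [R2] M. Ronan, *Lectures on Buildings*, Academic Press, 1989.
- [Sah] C.-H. Sah, Homology of classical Lie groups made discrete I, *Comment. Math. Helv.* 61 (1986).
- [Sch] M. Schlichting, Euler class groups and the homology of elementary and general linear groups, *Adv. Math.* 320 (2017).
- [SW] D. Sprehn, N. Wahl, Homological stability for classical groups, arXiv:1812.08742.
- [Sw] E. Swartz, g-elements, finite buildings and higher Cohen–Macaulay connectivity, arXiv:math/0512086.
- [T1] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, 1974.
- [T2] J. Tits, Ensembles ordonnés, immeubles et sommes amalgamées, *Bull. Soc. Math. Belg.* 38 (1986).
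- [V] K. Vogtmann, Spherical posets and homology stability for O_{n,n}, *Topology* 20 (1981).
- [Wa] J. Wagoner, Buildings, stratifications, and higher K-theory, in Lecture Notes in Math. 341, 1973.
- [Wi] S. Witzel, On panel-regular Ã₂ lattices, arXiv:1608.07141.
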